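\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Higher order unimodality of ranks and cranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
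Bringmann--Man--Rolen proved the unimodality of partition ranks, and Mao--Shi--Zhu recently proved the log-concavity of ranks and cranks. We extend both properties to finite differences of every order. For large $n$, we show that the $r$-th difference of the rank or crank distribution changes sign exactly $r$ times, away from the ends, for all $r$ up to $\pi\sqrt{2n/3}\,/(\log(48n/\pi^2)+o(1))$, and that this bound is sharp. We also show that every difference satisfies the strict log-concavity inequality away from the ends. The optimal range for this inequality is identified exactly for almost all $r$, and to within $2$ for all large $r$. Finally, we prove that the non-negative coefficients in Stanton's conjecture are strictly log-concave, apart from boundedly many at each end.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p(n)$ be the number of partitions of $n$, with $p(n)=0$ for $n<0$. Dyson's rank \cite{Dyson} and the Andrews--Garvan crank \cite{AG} were introduced to explain Ramanujan's congruences for $p(n)$. Let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ and crank $m$, respectively. The shape of these distributions in $m$ has been studied closely. Ji and Zang \cite{JZ} showed that $M(m,n)\ge M(m+1,n)$ for $n\ge44$ and $0\le m\le n-2$. The rank was settled by Bringmann, Man, and Rolen.

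\begin{theorem}[\cite{BMR}]\label{thm:BMR}
If $n\ge39$ and $0\le m\le n-3$, then $N(m,n)\ge N(m+1,n)$.
\end{theorem}

Log-concavity was conjectured by Bringmann--Jennings-Shaffer--Mahlburg \cite{BJM} and Ji--Zang \cite{JZ}. Zhou \cite{Zhou2} proved it for large $n$, and Mao, Shi, and Zhu proved it in full (see also \cite{MS}).

\begin{theorem}[\cite{MSZ}]\label{thm:MSZ}
We have $N(m,n)^2>N(m-1,n)N(m+1,n)$ for $|m|\le n-73$, and $M(m,n)^2>M(m-1,n)M(m+1,n)$ for $|m|\le n-72$.
\end{theorem}

Unimodality says that the first difference changes sign once. It is the first of a chain of conditions, the $r$-th of which asks that the $r$-th difference change sign exactly $r$ times. Sequences satisfying all of them are called bell-shaped (see \cite{KW}). In this paper we determine how far along this chain ranks and cranks go.

We treat both statistics at once. Let $n\ge2$. For the rank, put $a:=\frac32$ and $D_0(m,n):=N(m,n)$. For the crank, put $a:=\frac12$ and $D_0(m,n):=M(m,n)$. Define
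\[
D_r(m,n):=D_{r-1}\left(m-\tfrac12,n\right)-D_{r-1}\left(m+\tfrac12,n\right)\qquad\left(r\in\N,\ m\in\Z+\tfrac r2\right),
\]
so that $D_r(-m,n)=(-1)^rD_r(m,n)$. The \emph{depth} of $m\in\Z+\frac r2$ is the integer
\[
d:=n-|m|+\tfrac{r+1}2-a.
\]
For $m\ge0$ and $d\le\frac n2$ we have (see Lemma \ref{lem:formula})
\begin{equation}\label{eq:edge}
D_r(m,n)=p_r(d):=\sum_{k=0}^{r+1}(-1)^k\binom{r+1}kp(d-k).
\end{equation}
Thus the ends of the distribution inherit the irregularities of the differences of $p$. Let $\gamma_r$ be the least non-negative integer such that $p_r(d)\ge0$ for all $d\ge\gamma_r$. Gupta \cite{Gupta} proved that it exists, and Odlyzko \cite{Odlyzko} showed that $\gamma_r\sim\frac6{\pi^2}r^2\log^2r$. We always ignore zeros when counting sign changes.

\begin{definition*}
Let $W\in\N$. We call $D_0(\cdot,n)$ \emph{unimodal of order $k$} on $[-W,W]$ if, for each $0\le r\le k$, the sequence $D_r(m,n)$ with $|m|\le W-\frac r2$ changes sign exactly $r$ times.
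\end{definition*}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\delta<1$, let $n$ be sufficiently large in terms of $\delta$, and put
\[
r_\pm:=\left\lfloor\frac{\pi\sqrt{2n/3}}{\log(48n/\pi^2)\mp\delta}\right\rfloor.
\]
\begin{enumerate}
\item For every $1\le r\le r_-$, the sequence $D_r(m,n)$ changes sign exactly $r$ times as $m$ runs over the points of depth at least $\gamma_r+2$. If $n\ge2\gamma_r+2$, then this remains true for depth at least $\gamma_r$, and is false for depth at least $\gamma_r-1$.
\item The sequence $D_0(\cdot,n)$ is unimodal of order $r_-$ on some interval $[-W,W]$. It is not unimodal of order $r_+$ on any such interval.
\end{enumerate}
\end{theorem}

\begin{example*}
We have $\gamma_1=2$. Hence for $r=1$ the condition $d\ge\gamma_r$ gives exactly the ranges of $m$ in Theorem \ref{thm:BMR} and in \cite{JZ}. The case $r=2$ says that the distribution is convex, then concave, and then convex again.
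\end{example*}

The key step is an extension of Theorem \ref{thm:MSZ} to all differences. Write
\[
\Lc f(x):=f(x)^2-f(x-1)f(x+1),
\]
where $f$ may take both signs, and let $\Lc$ act on the variable $m$ in $D_r(m,n)$. Let $\tau_r$ be the least integer such that $\Lc p_r(d)>0$ for all $d\ge\tau_r$. Let $T_r$ be the least integer such that
\[
D_r(m,n)^2>D_r(m-1,n)D_r(m+1,n)
\]
for \emph{all} $n\ge2$ and all $m$ of depth at least $T_r$. By \eqref{eq:edge} we have $T_r\ge\tau_r$. Since $\Lc p_0(71)<0$, Theorem \ref{thm:MSZ} amounts to $T_0=\tau_0=72$.

\begin{theorem}\label{thm:lc}
The number $T_r$ is finite for every $r\ge0$. We have $\tau_r\le T_r\le\tau_r+2$ for all sufficiently large $r$, and $T_r=\tau_r$ for all but $O(X^{6/7})$ of the integers $r\le X$. As $r\to\infty$,
\[
T_r=\frac6{\pi^2}r^2\left(\log r+\log\log r+\log\frac{12}{\pi^2}+o(1)\right)^2.
\]
\end{theorem}

Theorem \ref{thm:BMR} was motivated by a conjecture of Stanton. Let $\ell\in\{5,7\}$ for the rank, let $\ell\in\{5,7,11\}$ for the crank, and suppose that $24n\equiv1\pmod\ell$. Stanton modifies $\sum_mD_0(m,n)X^m$ by adding $\sum_\pm(X^{\pm(n-2)}-X^{\pm(n-1)})$ for the rank and $\sum_\pm(X^{\pm(n-\ell)}-X^{\pm n})$ for the crank. The result is divisible by $\sum_{|k|<\ell/2}X^k$. We write the quotient as $\sum_mD_0^{[\ell]}(m,n)X^m$, and form the differences $D_r^{[\ell]}$ as above. Stanton conjectured that $D_0^{[\ell]}(m,n)\ge0$. This was proved in \cite{BGRT} for the crank and in \cite{BMR} for the rank. These coefficients turn out to satisfy many more inequalities.

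\begin{theorem}\label{thm:stanton}
There are integers $T_r'$ $(r\ge0)$, with $T_r'\le(\frac6{\pi^2}+o(1))r^2\log^2r$, such that $\Lc D_r^{[\ell]}(m,n)>0$ whenever $m$ has depth at least $T_r'$. For fixed $r$ and large $n$, the sequence $D_r^{[\ell]}(m,n)$ changes sign exactly $r$ times in this range.
\end{theorem}

We do not make our constants explicit. In particular, we do not reprove the numerical bounds in Theorems \ref{thm:BMR} and \ref{thm:MSZ}, and the following is left open.

\begin{question}
Is $T_r=\tau_r$ for every $r$?
\end{question}

For differences of fixed order, asymptotic results are due to Zhou \cite{Zhou1}, who treated $m\gg_r\sqrt n\log n$ with $n-m\to\infty$, and to Liu and Zhou \cite{LZ}, who gave expansions uniform in $m$. Here $r$ grows with $n$, and we have to work close to the zeros of $D_r$. We write $D_r$ as an alternating sum of differences of $p$. As is done for $r=0$ in \cite{MSZ}, we replace $p$ by the first term of Rademacher's series and make use of the kernel $1/\sin(\pi s)$. We then show that the sum is modelled locally by a few consecutive terms, an Eulerian polynomial, a theta function, or a cosine, and that each model satisfies the required inequality. As in \cite{Odlyzko}, the threshold comes from the second term of Rademacher's series.

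Section \ref{sec:prelim} collects the tools that we need, and Section \ref{sec:saddle} analyzes the alternating sum. Theorems \ref{thm:lc}, \ref{thm:main}, and \ref{thm:stanton} are proved in Sections \ref{sec:lc}, \ref{sec:main}, and \ref{sec:stanton}, respectively.

\section{Preliminaries}\label{sec:prelim}

Throughout, we put $R:=r+1$, $A:=\frac{\pi^2}6$, $y_+:=\max(y,0)$, and $\Delta_sf(y):=f(y+\frac s2)-f(y-\frac s2)$.

\subsection{Generating functions}
Let
\[
\mathcal H_m(q):=\sum_{j\ge1}(-1)^{j-1}q^{aj^2+mj}\left(q^{-j/2}-q^{j/2}\right).
\]
For $n\ge2$, the coefficient of $q^n$ in $\mathcal H_{|m|}(q)/(q;q)_\infty$ is $D_0(m,n)$ (see \cite{AG,ASD} or \cite[Section 1]{Zhou2}). We first remove the absolute value.

\begin{lemma}\label{lem:formula}
For $n\ge2$ and every $m\in\Z+\frac r2$, we have
\begin{equation}\label{eq:formula}
D_r(m,n)=\sum_{j\ge1}(-1)^{j-1}\Delta_j^Rp\left(n-aj^2-mj\right).
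\end{equation}
In particular, \eqref{eq:edge} holds if $m\ge0$ and $d\le\frac n2$.
\end{lemma}

\begin{proof}
For $m\in\Z$ we have $\mathcal H_m-\mathcal H_{-m}=\Theta(2m+1)-\Theta(2m-1)$, where $\Theta(b):=\sum_{j\in\Z}(-1)^jq^{aj^2+bj/2}$. The series $q^{b^2/(16a)}\Theta(b)$ is even in $b$ and changes sign under $b\mapsto b+4a$. Let $b$ be odd. It follows that $\Theta(b)=0$ if $a=\frac12$, or if $a=\frac32$ and $3\mid b$. In the remaining case, the Pentagonal Number Theorem gives $\Theta(b)=\pm q^{(1-b^2)/24}(q;q)_\infty$. Hence $(\mathcal H_m-\mathcal H_{-m})/(q;q)_\infty$ contains no positive powers of $q$. This proves \eqref{eq:formula} for $r=0$, and taking differences gives the general case.

For $m\ge0$, the largest argument of $p$ in the $j$-th term is $n-j(n-d)-aj(j-1)$. This is negative if $j\ge2$ and $d\le\frac n2$.
\end{proof}

\subsection{Estimates for partitions}
Define the entire function
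\[
P(y):=\frac{A^{3/2}}{\sqrt{2\pi}}\sum_{k\ge0}\frac{(Ay)^k}{k!\,\Gamma(k+\frac52)}.
\]
Given a reference point $t>0$, put
\[
\beta:=\sqrt{A/t},\qquad\Lambda:=\sqrt{At}=\beta t=A/\beta.
\]
Let $\int_{(1)}$ denote integration upwards along $\re(\zeta)=1$. Expanding $e^{\beta y/\zeta}$ and using Laplace's integral for $1/\Gamma$, we obtain, for $y\in\C$,
\begin{equation}\label{eq:Pint}
P(y)=\left(\frac\beta{2\pi}\right)^{3/2}\int_{(1)}\zeta^{-5/2}e^{\Lambda\zeta+\beta y/\zeta}\,\frac{d\zeta}i.
\end{equation}
Consequently,
\begin{equation}\label{eq:Pder}
\left|P^{(k)}(y)\right|\le\beta^ke^{\Lambda+\beta y_+}\qquad(y\in\R,\ k\ge0,\ \beta\le1).
\end{equation}
Optimizing $\beta$ gives $P(y)\ll e^{2\sqrt{Ay_+}}$. With $y=N-\frac1{24}$, Rademacher's formula \cite{Rademacher} reads $p(N)=\sum_{k\ge1}A_k(N)k^{-5/2}P(y/k^2)$ for $N\in\N$, where $A_1(N)=1$, $A_2(N)=(-1)^N$, and $|A_k(N)|\le k$. Thus, for all $N\in\Z$,
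\begin{equation}\label{eq:Rad}
p(N)=P(y)+(-1)^N2^{-5/2}P\left(\tfrac y4\right)+O\left(e^{\frac23\sqrt{Ay_+}}\right)=P(y)+O\left(e^{\sqrt{Ay_+}}\right).
\end{equation}

To take differences of the first two terms, we set
\begin{align*}
G(y,s)&:=\left(\frac\beta{2\pi}\right)^{3/2}\int_{(1)}\zeta^{-R-5/2}\left(\frac{\sinh(\beta s/(2\zeta))}{\beta s/(2\zeta)}\right)^Re^{\Lambda\zeta+\beta y/\zeta}\,\frac{d\zeta}i,\\
H(y)&:=\frac12\left(\frac\beta{2\pi}\right)^{3/2}\int_{(1)}\zeta^{-5/2}\left(2\cosh\frac\beta{4\zeta}\right)^Re^{\frac12(\Lambda\zeta+\beta y/\zeta)}\,\frac{d\zeta}i,
\end{align*}
and $Q(y):=\beta^RG(y,1)$. For $R\in\N$, \eqref{eq:Pint} (applied with $\beta$ and with $2\beta$) gives
\[
\Delta_s^RP(y)=(\beta s)^RG(y,s),\qquad H(y)=2^{-5/2}\sum_{k=0}^R\binom RkP\left(\frac{y+R/2-k}4\right).
\]
In that case $Q$ and $H$ do not depend on $t$. We also allow complex $R$, which is needed only for Lemma \ref{lem:root}.

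\begin{lemma}\label{lem:GH}
There is an absolute constant $\eta_0>0$ such that the following holds for large $t$. On the domain
\[
|y-t|<\eta_0t,\qquad|s|<\eta_0/\beta,\qquad|R|<\eta_0/\beta,\qquad\re(R)>0,
\]
the functions $G$ and $H$ have holomorphic logarithms, which are real for real arguments and satisfy
\begin{align*}
\log(tG(y,s))&=2\sqrt{Ay}-\tfrac R2\log\tfrac yt+O\big(1+\beta|R|(|R|+|s|)\big),\\
\log(tH(y))&=\sqrt{Ay}+R\log2+O(1).
\end{align*}
\end{lemma}

\begin{proof}
Put $u:=\frac yt-1$, $v:=\beta s$, and $\varrho:=R/\Lambda$. The integrand of $G$ is $\zeta^{-5/2}e^{\Lambda f(\zeta)}$, where
\[
f(\zeta):=\zeta+\frac{1+u}\zeta+\varrho\,\omega(\zeta),\qquad\omega(\zeta):=-\log\zeta+\log\frac{\sinh(v/(2\zeta))}{v/(2\zeta)}.
\]
If $u=\varrho=0$, then $f'(1)=0$, $f''(1)=2$, and $\re f(1+ix)=2-\frac{x^2}{1+x^2}$ for $x\in\R$. For small $u,v,\varrho$ there is therefore a simple critical point $\zeta_0$ near $1$, which is holomorphic in these parameters. If $\eta_0$ is small, then
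\[
\re\big(f(\zeta_0+ix)-f(\zeta_0)\big)\le-\tfrac14\min\left(x^2,1\right)\qquad(x\in\R).
\]
For small $|x|$ this follows from Taylor's Theorem. For the other $x$ it follows by comparison with the case $u=\varrho=0$, since $\re(\varrho)>0$ gives $\re(u/\zeta+\varrho\omega)\le O(\eta_0)$ on $\re(\zeta)\ge\frac12$. We move the path to $\zeta_0+i\R$. As $\zeta^{-5/2}$ is integrable, Laplace's method gives, uniformly,
\[
G=\left(\frac\beta{2\pi}\right)^{3/2}\zeta_0^{-5/2}\sqrt{\frac{2\pi}{\Lambda f''(\zeta_0)}}\;e^{\Lambda f(\zeta_0)}\left(1+O\left(\Lambda^{-1/2}\right)\right).
\]
Here $\beta^{3/2}\Lambda^{-1/2}=\sqrt A/t$. At $\varrho=0$ the critical value $f(\zeta_0)$ equals $2\sqrt{1+u}$, and its derivative in $\varrho$ equals $\omega(\sqrt{1+u})=-\frac12\log(1+u)+O(|v|)$. This proves the claim for $G$. For $H$ we use the same argument with $\frac\Lambda2$ in place of $\Lambda$ and $\varrho=0$, noting that $\cosh(\beta/(4\zeta))^R=1+O(\beta)$.
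\end{proof}

In particular, we have
\begin{equation}\label{eq:HQ}
\log\frac{H(y)}{Q(y)}=R\log\left(2\sqrt{y/A}\right)-\sqrt{Ay}+O\left(1+\beta|R|^2\right).
\end{equation}
Suppose that $R\in\N$, that $t=d-\frac R2-\frac1{24}$ with $d\in\Z$, and that $R\beta$ is small. Then \eqref{eq:Rad} and Cauchy's estimate applied to \eqref{eq:HQ} give
\begin{equation}\label{eq:pr}
p_r(d)=Q(t)+(-1)^dH(t)\left(1+O\left(\beta^{10}\right)\right),\qquad\left(\log\frac HQ\right)'(t)=-\frac\beta2\big(1+O(R\beta)\big).
\end{equation}

\subsection{Sign changes}
Let $V(x)$ be the number of sign changes of a finite sequence $x$. The next lemma is a discrete form of the classical rules of de Gua and Rolle.

\begin{lemma}\label{lem:signs}
Let $x_0,\dots,x_k$ be real numbers, and put $x_j':=x_j-x_{j+1}$.
\begin{enumerate}
\item If $x_j^2>x_{j-1}x_{j+1}$ for $0<j<k$, then $V(x')\le V(x)+1$.
\item If $x_0x_0'<0$ and $x_kx_{k-1}'>0$, then $V(x')\ge V(x)+1$.
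\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sign changes of $x'$ produce $V(x')$ interior weak local extrema of $x$, which are alternately maxima and minima. If $x_{j\pm1}\le x_j\le0$, then $x_{j-1}x_{j+1}\ge x_j^2$. So the maxima are positive, and similarly the minima are negative.

(2) Append a zero to each end of $x$. The differences of the new sequence change sign at least $V(x)+1$ times. The two new differences $-x_0$ and $x_k$ have the same signs as their neighbours.
\end{proof}

\section{The alternating sum}\label{sec:saddle}

\subsection{The setup}
By symmetry we assume that $m\ge0$. We take the reference point
\[
t:=n-m-a-\tfrac1{24}=d-\tfrac R2-\tfrac1{24},
\]
which we assume to be positive, and define
\[
\eps:=R\beta,\qquad w:=m\beta,\qquad\sigma:=1+\frac R{1+w},\qquad\Bc:=\frac{(\beta\sigma)^Re^{2\Lambda}}t.
\]
We fix a sufficiently small absolute constant $\eta>0$, and assume throughout this section that $\eps$ is sufficiently small in terms of $\eta$. Note that $\beta\le\eps$. The implied constants in Lemma \ref{lem:phi}, and in error terms in which $\eta$ is displayed, do not depend on $\eta$. The letters $c$ and $C$ denote positive constants.

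Put $S:=\frac\eta{\beta(1+w)}$ and $J:=1+\lfloor S\rfloor$. Considering $w\le1$ and $w\ge1$ separately, we see that
\begin{equation}\label{eq:S}
a\beta S+w\ge\tfrac\eta4(1+w).
\end{equation}
Let $y(s,x):=n-\frac1{24}-as^2-xs$ and $g(s,x):=(\beta s)^RG(y(s,x),s)$. We write $g_j(x):=g(j,x)$, and when $g_j$ is used as a number it means $g_j(m)$. Thus $g_1=Q(t)$. Our approximation to \eqref{eq:formula} is
\[
F(x):=\sum_{j=1}^J(-1)^{j-1}g_j(x).
\]

\begin{lemma}\label{lem:phi}
For complex $s,x$ with $|s-1|\le2S$ and $|x-m|\le\eta^2/\beta$, we have $g(s,x)=t^{-1}(\beta s)^Re^{\phi(s,x)}$, where $\phi$ is holomorphic and is real for real arguments. With $\theta:=\eps+\beta(1+w)|s-1|\le3\eta$, we have
\begin{align*}
\phi&=2\Lambda+O\big(R+(1+w)|s-1|\big),&\phi_x&\ll\beta|s|,\\
\phi_s&=-\beta x+O\big((1+w)\theta\big),&\phi_{xx}&=-\tfrac1{2A}\beta^3s^2\big(1+O(\theta)\big),\\
\phi_{ss}&\ll\beta(1+w)^2,&\phi_{sx}&=-\beta\big(1+O(\theta+\beta w)\big).
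\end{align*}
For real $s\ge1$ and $x=m$, we also have $\phi_{ss}<0$ and $\phi_s\le-w+O(\eps(1+w))$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:y}
y(s,x)-t=-a\left(s^2-1\right)-m(s-1)-(x-m)s\ll\theta t.
\end{equation}
So Lemma \ref{lem:GH} applies, and $\phi=\Psi(y(s,x),s)$ with $\Psi:=\log(tG)=2\sqrt{Ay}+O(R)$. Cauchy's estimates give
\[
\Psi_y=\sqrt{A/y}+O(\eps\beta),\quad\Psi_{yy}=-\tfrac{\beta^3}{2A}(1+O(\theta)),\quad\Psi_s\ll\eps,\quad\Psi_{ss}\ll\eps\beta,\quad\Psi_{sy}\ll\eps\beta^2.
\]
The displayed estimates follow from \eqref{eq:y} and the chain rule. For real $s\ge1$ and $x=m$, put $X:=\beta(2as+m)$. Then
\[
\phi_{ss}/\beta\le-a-\tfrac{X^2}{4A}+O(\eps(1+X))<0.
\]
Moreover $y\le t$, so that $\Psi_y\ge\beta-O(\eps\beta)$. This gives the last claim.
\end{proof}

\subsection{Error bounds}
Put $\|f\|:=\max(|f(m-1)|,|f(m)|,|f(m+1)|)$.

\begin{lemma}\label{lem:error}
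For $x\in\{m,m\pm1\}$, we have $D_r(x,n)=F(x)+\Ec_1(x)+\Ec_2(x)$, where $\Ec_1(x):=p_r(d+m-x)-g_1(x)$ and
\[
\|\Ec_1\|\ll H(t)\asymp\frac{2^Re^\Lambda}t,\qquad\|\Ec_2\|\ll\Bc e^{-c/\beta}+\beta^{-1}2^Re^{\Lambda-\frac w2+O(\eps R)}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:pr}. After subtracting $\frac1{24}$, the arguments of $p$ in the $j$-th term of \eqref{eq:formula} (with $x$ in place of $m$) are at most $t-Z_j$, where
\[
Z_j:=a\left(j^2-1\right)+m(j-1)-2jR.
\]
We discard the terms with $t-Z_j<-1$, which vanish and have $j>J$. In the other terms we replace $p$ by $P$. Since $\sqrt{Ay}\le\Lambda+\frac\beta2(y-t)$ for $y\ge0$, this costs $O(2^Re^{\Lambda-\beta Z_j/2})$ by \eqref{eq:Rad}. For $j\ge2$ we have $Z_j\ge m+\frac a2j^2-O(R^2)$. Summing over $j\ge2$ gives the second part of the bound for $\Ec_2$.

It remains to remove the terms with $j>J$. By \eqref{eq:Pder} and the Mean Value Theorem, they satisfy $g_j(x)\ll(\beta j)^Re^{2\Lambda-\beta Z_j}$. Put $X_j:=(1+w)(j-1)>\eta/\beta$. By \eqref{eq:S},
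\[
\beta Z_j\ge(j-1)(a\beta j+w-4\eps)\ge\tfrac\eta5X_j.
\]
As $X_j/R>\eta/\eps$ is large, we also have $(j/\sigma)^R\le(1+X_j/R)^R\le e^{\eta X_j/10}$. Hence these terms contribute $\ll t\Bc\sum_{j>J}e^{-\eta X_j/10}\ll\Bc e^{-c/\beta}$.
\end{proof}

\subsection{The outer range}
If $w$ is large compared with $\sqrt R$, then a few consecutive terms dominate $F$.

\begin{proposition}\label{prp:outer}
There is a constant $C_0$ such that, if $w^2\ge C_0R$, then
\[
\sum_{j\le J}\|g_j\|\ll\max_{j\le J}g_j,\qquad\max_{j\le J}g_j\ge e^{-CR}\Bc,\qquad\Lc g_j(m)\asymp\beta^3j^2g_j^2\quad(j\le J),
\]
and
\begin{equation}\label{eq:outer}
\Lc F(m)-\sum_{j\le J}\Lc g_j(m)\ge c\beta^2\sum_{j<k\le J}g_jg_k.
\end{equation}
\end{proposition}

\begin{proof}
The index $j=\lfloor\sigma\rfloor$ satisfies $\frac\sigma2\le j\le J$ and $(1+w)(j-1)\le R$. So Lemma \ref{lem:phi} gives $g_j\ge e^{-CR}\Bc$.

Write $g_j(m\pm1)=g_je^{\mp\alpha_j-\kappa_j}$. By Lemma \ref{lem:phi}, we have $\alpha_j\ll1$ and $\kappa_j\asymp\beta^3j^2$, and hence $\|g_j\|\ll g_j$. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle f,f\rangle=\Lc f(m)$. Then
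\begin{equation}\label{eq:bilinear}
\langle g_j,g_k\rangle=g_jg_k\left(1-e^{-\kappa_j-\kappa_k}\cosh(\alpha_k-\alpha_j)\right).
\end{equation}
This gives the estimate for $\Lc g_j$ and settles the case $J=1$. From now on let $J\ge2$. Then $\beta w\le\eta$, so the estimate for $\phi_{sx}$ gives $\alpha_k-\alpha_j\asymp\beta(k-j)$ for $j<k$.

On $[1,J]$, the function $\psi(s):=\log g(s,m)$ satisfies $\psi'\le\frac Rs-\frac w2$ and $\psi''\le-\frac R{s^2}$. Let $s^*$ be the point where it is largest, and put $j_0:=\min(\lfloor s^*\rfloor,J-1)$. We claim that
\begin{equation}\label{eq:decay}
g_{j+1}\le qg_j\quad(j_0<j<J),\qquad g_{j-1}\le qg_j\quad(1<j\le j_0),
\end{equation}
where $q\to0$ as $C_0\to\infty$. If $w\ge4R$, then $\psi'\le-\frac w4$ and $j_0=1$, so we can take $q=e^{-w/4}$. Otherwise $s^*\le\frac{4R}w$ and $j_0+2\le\frac{12R}w$, so $\psi''(s)\le-\frac{w^2}{144R}$ for $s\le j_0+2$. Moreover, $\psi'(j_0+1)\le0$ if $j_0+1<J$, and $\psi'(j_0)\ge0$ if $j_0>1$. By concavity we can then take $q=e^{-w^2/(288R)}$. This proves \eqref{eq:decay}, and with it the bound for $\sum\|g_j\|$.

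Call a pair $(j,j+1)$ in $[1,J]$ \emph{central} if $|j-j_0|\le1$, and let $\Sigma$ be the sum of $g_jg_{j+1}$ over the central pairs. We have $\beta j_0^2\ll\beta+\beta R^2/w^2\ll\eps$. Thus \eqref{eq:bilinear} gives $-\langle g_j,g_{j+1}\rangle\ge c\beta^2g_jg_{j+1}$ for central pairs. For any other pair $j<k$, let $l$ be the sum of the distances of $j$ and $k$ from $\{j_0,j_0+1\}$. Then \eqref{eq:bilinear} and \eqref{eq:decay} give
\[
\langle g_j,g_k\rangle\ll\beta^2(1+l)^2g_jg_k,\qquad g_jg_k\le q^{\max(1,l-1)}\Sigma.
\]
Each $l$ arises from $O(1+l)$ pairs. Hence $\sum_{j<k}g_jg_k\ll\Sigma$, and the left-hand side of \eqref{eq:outer} equals
\[
2\sum_{j<k}(-1)^{j+k}\langle g_j,g_k\rangle\ge(c-O(q))\beta^2\Sigma.
\]
Taking $C_0$ large finishes the proof.
\end{proof}

\subsection{The inner range}

\begin{proposition}\label{prp:inner}
There are constants $c,C>0$ such that, if $w^2\le C_0R$ and $\eps$ is sufficiently small, then
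\[
\Lc F(m)\ge c\beta^2\max\left(\|F\|,e^{-CR}\Bc\right)^2.
\]
\end{proposition}

\begin{proof}
If not, there is a sequence of triples $(r,m,n)$ with $\eps\to0$ whose $k$-th member violates the inequality with $c=\frac1k$ and $C=k$. All limits below are taken along this sequence, and we pass to subsequences freely. Note that $R+w=o(1/\beta)$ and $S\to\infty$. We will find $\Ac\ge e^{-O(R)}\Bc$, a bounded real $\alpha$, and $h$ with $\beta\le h\to0$, such that
\begin{equation}\label{eq:limit}
\Ac^{-1}e^{\alpha z/h}F\left(m+\tfrac zh\right)\longrightarrow U(z),\qquad U'(0)^2-U(0)U''(0)>0,
\end{equation}
uniformly for complex $|z|\le\eta^2$. The value $\Lc F(m)$ is unchanged if $F(x)$ is multiplied by $e^{\alpha(x-m)}$. So \eqref{eq:limit} implies that
\[
\|F\|\ll\Ac,\qquad\Lc F(m)\sim\Ac^2h^2\left(U'(0)^2-U(0)U''(0)\right),
\]
which is a contradiction. We may assume that we are in one of three cases:
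\begin{enumerate}
\item $R$ is constant and $w\to w_0\in[0,\infty)$;
\item $R\to\infty$ and $w^2/R\to\kappa\in(0,\infty)$;
\item $R\to\infty$ and $w^2/R\to0$.
\end{enumerate}

\smallskip\noindent\emph{A contour integral.}
In cases (1) and (3) we use an angle $\vartheta>0$ with $\vartheta=\arg(w+\pi i)+o(1)$. We claim that, for $|x-m|\le\eta^2/\beta$,
\begin{equation}\label{eq:contour}
F(x)=I(x)+\overline{I(\overline x)}+O\left(\Bc e^{-c/\beta}\right),\qquad I(x):=\int_0^{(J+\frac12)e^{i\vartheta}}\frac{g(s,x)}{2i\sin(\pi s)}\,ds.
\end{equation}
The integrand is regular at $s=0$. By the Residue Theorem, we only have to bound its integral over the arc $|s|=J+\frac12$, $|\arg s|\le\vartheta$. There we have $|\sin(\pi s)|\gg e^{\pi|\im s|}$ and, by \eqref{eq:y},
\[
\phi=2\Lambda-\left(a\beta s^2+ws\right)(1+O(\eta))+O\left(\eta^2S\right)+o(1/\beta).
\]
If $|\arg s|\le\frac\pi6$, then \eqref{eq:S} gives
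\[
\re\phi\le2\Lambda-\tfrac S4(a\beta S+w)+O\left(\eta^3/\beta\right)\le2\Lambda-\tfrac{\eta^2}{20\beta}.
\]
Larger arguments occur only if $w\le6$. In that case $\re s\ge-o(S)$, so $\re\phi\le2\Lambda+O(\eta S)$, while $|\im s|\ge\frac S2\ge\frac\eta{14\beta}$. Finally, $(|s|/\sigma)^R\le(C/\eps)^R=e^{o(1/\beta)}$ on the arc. This proves \eqref{eq:contour}.

\smallskip\noindent\emph{Case} (1).
Take $\vartheta:=\arg(w_0+\pi i)$, $h:=\beta$, $\alpha:=0$, and $\Ac:=t^{-1}\beta^Re^{\phi(0,m)}\asymp\Bc$. Since $\phi(0,x)$ does not depend on $x$, the estimate for $\phi_s$ gives
\[
\Ac^{-1}g\left(s,m+\tfrac z\beta\right)=s^Re^{-(w+z)s+\text{error}},
\]
where the error is $O(\eta(1+w)|s|)$ and tends to $0$ for fixed $s$. On the ray, we have $|e^{-w_0s}/\sin(\pi s)|\ll(1+|s|^{-1})e^{-|w_0+\pi i||s|}$. So dominated convergence applies in \eqref{eq:contour}, and the limit $U$ is holomorphic. For real $z>0$, the Residue Theorem evaluates it as $\sum_{j\ge1}(-1)^{j-1}j^Re^{-(w_0+z)j}$. Hence $U(z)=f_R(w_0+z)$, where
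\begin{equation}\label{eq:Euler}
f_R(u):=\left(-\frac d{du}\right)^R\frac1{1+e^u}=\frac{e^{-u}\prod_{k=1}^{R-1}(1-b_ke^{-u})}{(1+e^{-u})^{R+1}}.
\end{equation}
Here $\prod_k(1+b_kX)$ is the Eulerian polynomial, and it is classical that the $b_k$ are positive and distinct. For $b>0$ and real $u$, we have $(\log|1-be^{\pm u}|)''<0$ away from the zero, and $(\log(1+e^{-u}))''>0$. Thus $f_R'^2-f_Rf_R''>0$ away from the real zeros of $f_R$. This also holds at the zeros, because they are simple.

\smallskip\noindent\emph{The saddle point in cases} (2) \emph{and} (3).
Put $b:=w$ in case (2) and $b:=w-\pi i$ in case (3), so that $|b|\asymp1+w$. On the disc $|s-R/b|\le\frac12|R/b|$ we have $\phi_s(s,m)=-w+O(\eps|b|)$. By Rouch\'e's Theorem, the equation
\begin{equation}\label{eq:saddle}
R/s+\phi_s(s,m)+w-b=0
\end{equation}
has exactly one solution $s_0$ in this disc. We have $s_0\sim R/b$, and $s_0$ is real in case (2). Put $K(\xi):=\xi-1-\log\xi$. For $0<\xi\le(J+\frac12)/|s_0|$, Taylor's Theorem and the bound for $\phi_{ss}$ give
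\begin{equation}\label{eq:ray}
\frac{g(\xi s_0,m)e^{(w-b)\xi s_0}}{g(s_0,m)e^{(w-b)s_0}}=\exp\left(-RK(\xi)+O\left(\eps R(\xi-1)^2\right)\right).
\end{equation}
Here $\eps\xi\ll\eta$ and $K(\xi)\ge\frac{(\xi-1)^2}{2\max(1,\xi)}$. Therefore \eqref{eq:ray} is at most $e^{-RK(\xi)/2}$ in absolute value. For $|s|\le J+\frac12$ and $h\ge\beta$, the estimates for $\phi_{xx}$ and $\phi_{sx}$ give
\begin{multline}\label{eq:shift}
\phi\left(s,m+\tfrac zh\right)-\phi(s,m)\\
=\phi_x(s_0,m)\frac zh-(s-s_0)\frac{\beta z}h\big(1+O(\eps+\beta(1+w)|s|)\big)+O\left(\frac{\beta^3|s_0|^2}{h^2}\right).
\end{multline}

\smallskip\noindent\emph{Case} (2).
Take $h:=\beta$, $\alpha:=-\phi_x(s_0,m)$, and $\Ac:=g(s_0,m)=e^{O(R)}\Bc$. We have $R/s_0^2\to\kappa$, $\beta s_0^2\to0$, and $J/s_0\to\infty$. For an index $j=s_0+u$, \eqref{eq:ray} and \eqref{eq:shift} show that $\Ac^{-1}e^{\alpha z/h}g_j(m+\frac zh)$ equals $e^{-\kappa u^2/2-uz}+o(1)$ if $u$ is bounded. They also show that it is always
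\[
\ll\exp\left(-c\min\left(u^2,\sqrt R\,|u|\right)+|u|\right).
\]
We may assume that $\lfloor s_0\rfloor$ has constant parity and that $s_0-\lfloor s_0\rfloor\to\nu$. Dominated convergence and Jacobi's triple product identity then give the limit
\begin{align*}
U(z)&=\pm\sum_{k\in\Z}(-1)^ke^{-\kappa(k-\nu)^2/2-(k-\nu)z}\\
&=C'e^{\nu z}\prod_{k\ge1}\left(1-e^{-\kappa(k-\frac12-\nu)-z}\right)\left(1-e^{-\kappa(k-\frac12+\nu)+z}\right),
\end{align*}
with a real constant $C'\ne0$. The zeros are simple, so $U'^2-UU''>0$ on $\R$ as in case (1).

\smallskip\noindent\emph{Case} (3).
Since $\phi_s$ is real for real $s$, we have $\im\phi_s(s_0,m)\ll\beta|b|^2|\im s_0|$. Taking imaginary parts in \eqref{eq:saddle}, we obtain
\[
\im s_0\sim\pi R/|b|^2\to\infty.
\]
Define real numbers $\alpha$ and $h$ by $\alpha+ih:=-\phi_x(s_0,m)$. Since $\phi_x$ is real for real $s$, the estimate for $\phi_{sx}$ gives $h\sim\beta\im s_0$. It follows that $\beta\le h\ll\eps$, $\alpha\ll\eps$, and
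\begin{equation}\label{eq:small}
\frac{\beta|s_0|}{h\sqrt R}\ll\frac{|b|}{\sqrt R}\to0,\qquad\frac{\beta^3|s_0|^2}{h^2}\ll\beta|b|^2\to0,\qquad\frac\alpha h\ll|b|=o(1/\beta).
\end{equation}
We use \eqref{eq:contour} with $\vartheta:=\arg s_0$, and write
\[
s=\xi s_0,\qquad\xi=1+\frac u{\sqrt R},\qquad\frac1{2i\sin(\pi s)}=-\frac{e^{\pi is}}{1-e^{2\pi is}}.
\]
The factor $(1-e^{2\pi is})^{-1}$ tends to $1$ for fixed $u$, and it is $\ll1+\xi^{-1}\ll e^{K(\xi)}$. The quotient \eqref{eq:ray} tends to $e^{-u^2/2}$. By \eqref{eq:small}, the right-hand side of \eqref{eq:shift} is $-\alpha z/h-iz+o(1+|u|)$. Thus the normalized integrand is $\ll e^{-c\min(u^2,|u|)}$, and dominated convergence gives
\[
I\left(m+\tfrac zh\right)\sim I_0e^{-\alpha z/h-iz},\qquad I_0:=-s_0\sqrt{2\pi/R}\;g(s_0,m)e^{\pi is_0}.
\]
Take $\Ac:=2|I_0|=e^{O(R)}\Bc$, and assume that $\arg I_0\to\nu$. The error in \eqref{eq:contour} is negligible by the last part of \eqref{eq:small}. Hence \eqref{eq:limit} holds with $U(z)=\cos(z-\nu)$.
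\end{proof}

\subsection{Back to the differences}
By Lemma \ref{lem:error}, the function $\Ec:=D_r(\cdot,n)-F$ satisfies
\begin{equation}\label{eq:crude}
\|\Ec\|\ll t\left(\Bc e^{-c/\beta}+\beta^{-1}3^Re^\Lambda\right).
\end{equation}
The spare factor $t$ will be used in Section \ref{sec:stanton}.

\begin{proposition}\label{prp:criterion}
There is a constant $C_1$ with the following property. If $\eps$ is sufficiently small, $\Ec$ is a real function satisfying \eqref{eq:crude}, and
\begin{equation}\label{eq:criterion}
\Lambda\ge R\log\frac1{\beta\sigma}+C_1R+5\log t,
\end{equation}
then $\Lc(F+\Ec)(m)>0$.
\end{proposition}

\begin{proof}
By Propositions \ref{prp:outer} and \ref{prp:inner}, we have $\Lc F(m)\ge c\beta^3\Ac^2$, where $\Ac:=\max(\|F\|,e^{-CR}\Bc)$. With $C_1:=C+2$, \eqref{eq:crude} and \eqref{eq:criterion} give
\[
\|\Ec\|/\Ac\ll te^{CR-c/\beta}+\beta^{-1}t^{-3}\ll\beta^5.
\]
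Hence $\Lc(F+\Ec)(m)=\Lc F(m)+O(\beta^5\Ac^2)>0$.
\end{proof}

\section{The threshold and proof of Theorem \ref{thm:lc}}\label{sec:lc}

We first locate the last failure of the inequality $\Lc p_r(d)>0$. Define
\[
\lambda(y):=\frac{2Q(y)H(y)+Q(y+1)H(y-1)+Q(y-1)H(y+1)}{\Lc Q(y)}.
\]
Suppose that $\re(R)\ge1$, $\beta|R|\to0$, and $|y-t|\le\eta t$. By Lemma \ref{lem:GH} and Cauchy's estimates, the numerator is $\sim4Q(y)H(y)$ and the denominator is $\sim\frac12\sqrt A\,y^{-3/2}Q(y)^2$. So $\lambda$ has a holomorphic logarithm, and \eqref{eq:HQ} gives
\begin{equation}\label{eq:lambda}
\log\lambda(y)=R\log\frac{2Y}A-Y+O\left(\log t+\beta|R|^2\right),\qquad Y:=\sqrt{Ay}.
\end{equation}
Another application of Cauchy's estimate yields
\begin{equation}\label{eq:slope}
(\log\lambda)'(t)\sim-\tfrac\beta2.
\end{equation}
Now let $R\in\N$ and $t=d-\frac R2-\frac1{24}$. If $\lambda(t)\le2$, then $H(t)\ll\beta^3Q(t)$, and \eqref{eq:pr} gives
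\begin{equation}\label{eq:Lp}
p_r(d)>0,\qquad\Lc p_r(d)=\Lc Q(t)\left(1+(-1)^d\lambda(t)+O\left(\beta^3\right)\right).
\end{equation}

Put $\mu(R):=\log R+\log\log R+\log\frac{12}{\pi^2}$. The second part of the next lemma uses the divided difference method for integer points near a curve (see \cite{HS}).

\begin{lemma}\label{lem:root}
For large $R\in\N$, the function $\lambda(y)$ decreases on the range $\sqrt{Ay}\ge\frac12R\log R$. It takes the value $1$ at a point $y_R$ with $\sqrt{Ay_R}=R(\mu(R)+o(1))$. The number of $R\le X$ for which $d_R:=y_R+\frac R2+\frac1{24}$ lies within $R^{-2}$ of an integer is $O(X^{6/7})$.
\end{lemma}

\begin{proof}
For reference points in the stated range we have $R\beta\ll1/\log R$, so \eqref{eq:slope} gives the monotonicity. Let $R_0$ be a large integer, put $\mu:=\mu(R_0)$, and choose $t$ such that $\Lambda=R_0\mu$. Then $\log\frac{2\Lambda}A=\mu+o(1)$. For complex $R$ and $Y$ with $|R-R_0|\le\frac\eta4R_0$ and $|Y-\Lambda|\le\frac\eta3\Lambda$, \eqref{eq:lambda} becomes
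\[
\log\lambda=R\mu-Y+R\log(Y/\Lambda)+o(R_0).
\]
By Rouch\'e's Theorem, this has a unique zero $Y(R)=R\mu+O(R_0)$. The zero is simple, holomorphic in $R$, and real for real $R$. Substituting it back, we find that $Y(R)=R(\mu+\log\frac R{R_0}+o(1))$. Taking $R=R_0$ proves the asymptotic formula.

We have also extended $y_R=Y(R)^2/A$, and hence $d_R$, to a holomorphic function of $R$, with
\[
Ay_R=\mu^2R^2+2\mu R^2\log\frac R{R_0}+o\left(\mu R_0^2\right).
\]
By Cauchy's estimate, the third derivative of $d_R$ is $\sim\frac{4\mu}{AR_0}$ on $[R_0,R_0+R_0^{1/7}]$. Suppose that this interval contains four integers $R_1<\dots<R_4$ at which $d_R$ is within $R^{-2}$ of an integer. By the Mean Value Theorem for divided differences,
\[
\sum_{j=1}^4\frac{d_{R_j}}{\prod_{k\ne j}(R_j-R_k)}\asymp\frac{\log R_0}{R_0}.
\]
The left-hand side is within $4R_0^{-2}$ of a rational number with denominator $\prod_{j<k}(R_k-R_j)\le R_0^{6/7}$. Such a number is either $0$ or at least $R_0^{-6/7}$ in absolute value, and both are impossible. So each such interval contains at most three exceptional integers, and the count follows.
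\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
If $r$ is fixed and $d\to\infty$, then $\eps\to0$ and \eqref{eq:criterion} holds, uniformly in $m$. So $T_r$ is finite by Proposition \ref{prp:criterion}.

Now let $r$ be large. For all $d\ge d_R-3$ we have $\eps\ll1/\log R$ and $\lambda(t)\le2$. Call such a $d$ \emph{good} if it is even or $d\ge d_R+R^{-2}$. Since $\beta^2=o(R^{-2})$, \eqref{eq:slope} and \eqref{eq:Lp} show that
\begin{equation}\label{eq:good}
\Lc p_r(d)\ge c\beta^6Q(t)^2\qquad\text{if $d$ is good}.
\end{equation}
They also show that $\Lc p_r(d')<0$, where $d'$ is the largest odd integer not exceeding $d_R-R^{-2}$.

We claim that $\Lc D_r(m,n)>0$ whenever the depth $d$ is good. By Proposition \ref{prp:criterion} we may assume that \eqref{eq:criterion} fails. Then $\Lambda\ll R\log t$, and so $\log t=o(R)$. On the other hand, $\lambda(t)\le2$ and \eqref{eq:lambda} give $\Lambda\ge R\log\frac2\beta-o(R)$. Comparing this with the failure of \eqref{eq:criterion}, we obtain $\sigma\ll1$, that is, $w\gg R$.

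Hence Proposition \ref{prp:outer} applies. With $\Ac:=\max_{j\le J}g_j$, Lemma \ref{lem:error} gives $\|\Ec_1\|\ll\beta^3g_1$ and $\|\Ec_2\|\ll\beta^7\Ac$. Since $\Lc(g_1+\Ec_1)(m)=\Lc p_r(d)$, we have
\begin{align*}
\Lc D_r(m,n)&=\Lc p_r(d)+\big(\Lc F(m)-\Lc g_1(m)\big)+2\langle F-g_1,\Ec_1\rangle+O\left(\beta^7\Ac^2\right)\\
&\ge\Lc p_r(d)+\sum_{j=2}^J\Lc g_j(m)+\left(c\beta^2-O\left(\beta^3\right)\right)\sum_{j=2}^Jg_1g_j-O\left(\beta^7\Ac^2\right).
\end{align*}
By \eqref{eq:good} and Proposition \ref{prp:outer}, the first two terms together are at least $c\beta^6\Ac^2$. The third term is non-negative, so the claim follows.

Every $d\ge d'+1$ is good, except that $d'+2$ may fail to be good if it lies within $R^{-2}$ of $d_R$. Thus $d'+1\le\tau_r\le T_r\le d'+3$, and $T_r=\tau_r=d'+1$ outside this exceptional case. Lemma \ref{lem:root} now gives the remaining statements.
\end{proof}

\section{Sign changes and proof of Theorem \ref{thm:main}}\label{sec:main}

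In this section $\delta$ is fixed and $n\to\infty$. Put $\beta_n:=\sqrt{A/n}$, $R_\pm:=r_\pm+1$, and $\rho:=R_-$. Then $R_+\sim\rho$, and the definition of $r_\pm$ gives
\begin{equation}\label{eq:rpm}
\sqrt{An}=R_\pm\left(\log\frac{2\sqrt2}{\beta_n}\mp\frac\delta2+o(1)\right).
\end{equation}

We begin with some estimates. Suppose that $r\le r_+$, $d>\frac n2$, and $w\ge\frac\rho4$. Then $\eps\ll1/\log n$ and $\sigma\ll1$, so $\Bc\le e^{O(R)}g_1$. Lemmas \ref{lem:phi} and \ref{lem:error} and \eqref{eq:pr} give
\begin{gather}
D_r(m,n)=\sum_{j=1}^J(-1)^{j-1}g_j+(-1)^dH(t)+O\left(\beta^2(g_1+H(t))\right),\label{eq:flank}\\
g_{j+1}/g_j\le\left(1+\tfrac1j\right)^Re^{-(1-o(1))w}\qquad(1\le j<J).\label{eq:ratio}
\end{gather}
More specifically, suppose that
\begin{equation}\label{eq:v}
m\beta_n=(\log2+v+o(1))\rho
\end{equation}
for a fixed $v\in[-\frac14,\frac12]$. Then $t\sim n$, $w\sim m\beta_n$, $J\to\infty$, and $\Lambda=\sqrt{An}-\frac w2+o(\rho)$. Thus \eqref{eq:rpm} yields
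\begin{equation}\label{eq:Lambda}
\Lambda=R_\pm\log\frac2{\beta_n}-\left(\frac{v\pm\delta}2+o(1)\right)\rho.
\end{equation}
For $r=r_\pm$, it follows from \eqref{eq:HQ} and Lemma \ref{lem:phi} that
\begin{equation}\label{eq:sizes}
\log\frac{H(t)}{g_1}=\left(\frac{v\pm\delta}2+o(1)\right)\rho,\qquad\log\frac{g_2}{g_1}=(-v+o(1))\rho.
\end{equation}
As $\log2-\frac14>\log\frac32$, \eqref{eq:ratio} also shows that $\sum_{j=3}^Jg_j=o(g_2)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W:=\lceil(\log2+\frac\delta2)\rho/\beta_n\rceil$. Since $\sqrt{An}\sim\rho\log\rho$, we have $\log\frac2{\beta_n}=\mu(\rho)+o(1)$. So \eqref{eq:Lambda} with $v=\frac\delta2$ gives
\[
\sqrt{A(n-W-1)}=\rho\left(\mu(\rho)+\tfrac\delta4+o(1)\right).
\]
By \eqref{eq:Lp}, we have $\gamma_r\le d_R$ for large $r$. Theorem \ref{thm:lc} and Lemma \ref{lem:root} therefore imply that
\begin{equation}\label{eq:window}
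n-W-1\ge\max(T_r,\gamma_r+2)\qquad(0\le r\le r_-).
\end{equation}
Note that all points with $|m|\le W-\frac r2$ have depth at least $n-W-1$.

Next let $0\le r\le r_-$, $m\ge W-\frac r2$, and $d\ge\gamma_r+2$. If $d\le\frac n2$, then $D_r(m,n)\ge0$ by \eqref{eq:edge}. We claim that $D_r(m,n)>0$ if $d>\frac n2$. Indeed, $w\ge m\beta_n\ge(\log2+\frac\delta2-o(1))\rho$, so \eqref{eq:ratio} gives $\sum_{j=2}^Jg_j\ll\beta^2g_1$. By \eqref{eq:flank}, it suffices to show that $H(t)\le(1-\frac\beta{10})Q(t)$. If this were false, then the second part of \eqref{eq:pr} would give $H/Q\ge1+\frac\beta4$ at both $t-1$ and $t-2$. By the first part, $p_r$ would then be negative at whichever of $d-1$ and $d-2$ is odd. This contradicts $d-2\ge\gamma_r$.

In particular, $D_r(W-\frac r2,n)>0$ for $0\le r\le r_-$, and the value at $-W+\frac r2$ has sign $(-1)^r$. Together with \eqref{eq:window}, this shows that both parts of Lemma \ref{lem:signs} apply to the sequence $D_r(m,n)$, $|m|\le W-\frac r2$, for each $r<r_-$. Since $D_0\ge0$, induction shows that $D_0(\cdot,n)$ is unimodal of order $r_-$ on $[-W,W]$.

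By the preceding claim and symmetry, the remaining points of depth at least $\gamma_r+2$ add no sign changes. If $n\ge2\gamma_r+2$, then \eqref{eq:edge} applies at the depths $\gamma_r+1$, $\gamma_r$, and $\gamma_r-1$. For $m>0$, the first two of these values are non-negative. For $r\ge1$ the third is negative, by the minimality of $\gamma_r$ and since $p_r(1)=-r$ forces $\gamma_r\ge2$. This proves (1) and the first half of (2).

Finally, suppose that $D_0(\cdot,n)$ is unimodal of order $r_+$ on $[-W',W']$. Take $r=r_+$, and consider $r_++2$ consecutive points satisfying \eqref{eq:v} with $v=-\frac\delta4$. By \eqref{eq:flank} and \eqref{eq:sizes}, we have $D_r(m,n)\sim(-1)^dH(t)$ at these points. They give $r_++1$ sign changes, so they cannot all satisfy $m\le W'-\frac r2$. Hence
\[
W'\beta_n\le\left(\log2-\tfrac\delta4+o(1)\right)\rho.
\]
Now take $r=r_-$ and a point $m$ satisfying \eqref{eq:v} with $v=-\frac\delta8$. Then $W'<m<W-\frac r2$, and \eqref{eq:flank} and \eqref{eq:sizes} give $D_r(m,n)\sim-g_2<0$. So one of the $r_-$ sign changes found above lies between $m$ and $W-\frac r2$. At most $r_--1$ of them lie in $[-W',W']$, which is a contradiction.
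\end{proof}

\section{Stanton's quotients and proof of Theorem \ref{thm:stanton}}\label{sec:stanton}

\begin{proof}[Proof of Theorem \ref{thm:stanton}]
The sum $\sum_{|k|<\ell/2}D_0^{[\ell]}(x+k,n)$ differs from $D_0(x,n)$ by a sequence whose absolute values add up to at most $4$. Taking $r+1$ differences and telescoping, we obtain
\[
D_r^{[\ell]}(x,n)=\sum_{k\ge0}D_{r+1}\left(x+\ell\left(k+\tfrac12\right),n\right)+O\left(2^R\right).
\]
We keep the notation of Section \ref{sec:saddle}, with $m\ge0$, $\eps$ small, and $x\in\{m,m\pm1\}$. By \eqref{eq:formula},
\begin{equation}\label{eq:stanton}
D_r^{[\ell]}(x,n)=\sum_{j\ge1}(-1)^{j-1}\sum_{k\ge0}\Delta_j^{R+1}p\left(n-aj^2-xj-\ell j\left(k+\tfrac12\right)\right)+O\left(2^R\right).
\end{equation}
After subtracting $\frac1{24}$, the arguments of $p$ are at most $t-Z_j-\ell jk\le2t-5k$. So we may restrict to $k<k_0:=\lceil t\rceil$. As in the proof of Lemma \ref{lem:error}, we replace $p$ by $P$ and remove the terms with $j>J$. The bounds there are multiplied by $O(t)$, so the resulting error satisfies \eqref{eq:crude}.

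Let $\chi(z):=\sinh(\frac z2)/\sinh(\frac{\ell z}2)$, and let $\widetilde G$ be the integral defining $G$ with the extra factor $\chi(\beta s/\zeta)$. We have
\[
2\sinh\left(\tfrac z2\right)\sum_{0\le k<k_0}e^{-\ell z(k+\frac12)}=\chi(z)\left(1-e^{-\ell k_0z}\right).
\]
Hence, by \eqref{eq:Pint}, the $j$-th inner sum in \eqref{eq:stanton} has become
\[
(\beta j)^R\widetilde G(y(j,x),j)-(\beta j)^R\widetilde G(y(j,x)-\ell jk_0,j).
\]
The second term is $O(e^\Lambda)$, because its first argument is negative and $|2\sinh(\beta j/(2\zeta))|\le1$. Let $\widetilde F$ be defined like $F$, with $\widetilde G$ in place of $G$. Since $J\ll1/\beta$, we conclude that $D_r^{[\ell]}(\cdot,n)-\widetilde F$ satisfies \eqref{eq:crude}.

If $\eta_0$ is small, then $\chi(\beta s/\zeta)$ is holomorphic and close to $\frac1\ell$ for $\re(\zeta)\ge\frac12$. It only changes the amplitude in Laplace's method, so Lemma \ref{lem:GH} holds for $\widetilde G$. Lemma \ref{lem:phi} and Propositions \ref{prp:outer}, \ref{prp:inner}, and \ref{prp:criterion} use no other property of $G$, and so they hold for $\widetilde F$. Thus $\Lc D_r^{[\ell]}(m,n)>0$ if $\eps$ is small and
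\[
\Lambda\ge R\log(\Lambda/A)+CR+5\log\left(\Lambda^2/A\right).
\]
For fixed $r$, these conditions hold for all large $d$. For fixed $\delta>0$ and large $r$, they hold whenever $\Lambda\ge(1+\delta)R\log R$. This gives integers $T_r'$ of the stated size. Replacing $T_r'$ by $\max_{k\le r}(T_k'+r-k)$, we may assume that $T_r'-r$ is non-decreasing.

Now fix $r$. We have $D_0^{[\ell]}\ge0$ by \cite{BGRT,BMR}. So $r$ applications of Lemma \ref{lem:signs} (1) show that $D_r^{[\ell]}$ changes sign at most $r$ times on the points of depth at least $T_r'$. If $n\to\infty$ and $m\beta_n\to w_0\ge0$, then case (1) in the proof of Proposition \ref{prp:inner} and \eqref{eq:crude} give $D_r^{[\ell]}(m,n)/\Ac\to f_R(w_0)$, with $\Ac>0$. The functions $D_r^{[\ell]}(\cdot,n)$ and $f_R$ have the same parity, and $f_R$ has $r$ simple real zeros by \eqref{eq:Euler}. Hence there are at least $r$ sign changes for large $n$.
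\end{proof}

\end{document}
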